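\documentclass[fleqn,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\g}{\mathfrak{g}}
\usepackage{hyperref}
\begin{document}
\title{Integrable Abelian Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent We determine which Abelian functions $U$ with non-isotropic
poles give a Hamiltonian $H=\frac12(p,p)+U(x)$ with a rational
integral independent of $H$. Either $U$ is constant along a direction,
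or the variables separate, or $U$ is the elliptic Calogero-Moser
potential of a Weyl group. Nothing is assumed about the degree of the
integral or the symmetry of $U$. For complete families of commuting
Hamiltonians of any degree, with constant symbols that have no common
zero, we show that all non-removable poles lie on hyperplanes. Thus
Abelian functions of higher genus give no new systems of these types.
\end{abstract}
\maketitle

\section{Introduction}
Elliptic addition laws came into the theory of many-body problems with
the papers of F.~Calogero \cite{C75,C76}. Take three particles on a
line with an even pair potential $v$. The expression
\[
p_1p_2p_3-p_1v(q_2-q_3)-p_2v(q_3-q_1)-p_3v(q_1-q_2)
\]
is conserved exactly when
\begin{equation}\label{add}
\begin{vmatrix}1&1&1\\ v(x)&v(y)&v(z)\\ v'(x)&v'(y)&v'(z)\end{vmatrix}=0,
\qquad x+y+z=0,
\end{equation}
and for $v=\wp$ this is the classical addition theorem. Integrable
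elliptic potentials of the same kind exist for all Weyl groups
\cite{OP,In,EFMV}.

Abelian functions of several variables also have addition laws.
Buchstaber and Krichever \cite{BK93,BK96} proposed to use them in a
search for multidimensional analogs of the Calogero-Moser systems.
Buchstaber and Leykin \cite{BL1,BL2} made the hyperelliptic law
explicit and found trilinear analogs of the Frobenius-Stickelberger
identity. This raises the question of which Abelian functions are
potentials of integrable systems.

The answers known to us need additional data. The function $\wp$ is
singled out once a Lax pair or a cubic integral is prescribed
\cite{C76,Br}. The classifications in \cite{OS,Os} take the symbols of
the integrals to be the invariants of a classical Weyl group.
Integrals of arbitrary degree were treated for trigonometric
polynomials and for smooth periodic pair potentials \cite{KT,Ko}, and
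for three particles on a line \cite{Vus}. In the quantum problem,
algebraic integrability forces the poles to lie on hyperplanes
\cite{BV}, and Taniguchi \cite{Ta} derived reflection symmetry for
inverse square singularities along hyperplanes with generic
coefficients.

In the present paper we answer the question for classical systems in
any dimension. Let $U$ be an Abelian function whose polar divisor has
no isotropic component. We prove (Theorem~\ref{main}) that
$H=\frac12(p,p)+U$ has a rational integral independent of $H$ if and
only if $U$ is constant along a direction, or is an orthogonal sum, or
is an elliptic Calogero-Moser potential. So in the irreducible case a
single additional integral implies complete integrability, and it
produces both the Weyl group and the elliptic curve. As an application
we find all integrable systems of particles of positive masses with
nonconstant elliptic pair potentials, and we show that hyperelliptic
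pair potentials never admit an additional integral.

The trilinear identities of \cite{BL1} have order greater than two, so
one might expect higher genus systems to have Hamiltonians of higher
degree. Theorem~\ref{higher} excludes this for complete commuting
families whose symbols are constant and have no common zero.

Our approach is based on the expansion of an integral near the poles
of $U$. In codimension one it shows that the symbol of the integral is
invariant under reflections. In codimension two it gives a local form
of \eqref{add} and a homogeneous problem in the plane, which we solve.
The passage to leading terms follows the idea of Ziglin \cite{Zi}. The
first two obstructions we use are those of Poincar\'e's method
\cite{Ko}, with residues in place of Fourier coefficients.

\section{Hamiltonian systems on Abelian varieties}
\subsection{Abelian potentials}
Let $\V=\C^n$, $n\geqslant2$, let $\A=\V/\Lambda$ be an Abelian
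variety, and let $\F$ be the field of meromorphic functions on $\A$.
We fix a nondegenerate symmetric bilinear form $(\,,)$ on $\V$ and use
it to identify covectors with vectors. For $U\in\F$ set
\[
H=\tfrac12(p,p)+U(x),\qquad X=(p,\partial_x)-(\nabla U,\partial_p).
\]
An \emph{integral} is an element of $\F(p)$ annihilated by $X$. It is
\emph{additional} if it is not a function of $H$. Allowing integrals
algebraic over $\F(p)$ would change nothing, since the coefficients of
their minimal polynomials are again integrals.

\begin{definition}
Let $D$ be the polar divisor of $U$. A \emph{normal} is a nonzero
vector orthogonal to $D$ at a smooth point of its support. Denote by
$\N$ the set of normals $\nu$ with $(\nu,\nu)\ne0$. The potential is
\emph{non-isotropic} if every component of $D$ has a normal in $\N$.
\end{definition}
The Gauss map of an ample irreducible divisor is dominant. Hence the
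condition holds automatically when $\A$ is simple.

\begin{definition}
The potential is \emph{reducible} if $\partial_\xi U=0$ for some
$\xi\neq0$, or if $U=U_1(x_1)+U_2(x_2)$ with respect to a nontrivial
decomposition $\V=S\oplus S^\perp$.
\end{definition}
In the first case $(\xi,p)$ is an additional integral. Suppose that
only the second case occurs. Then $\nabla U_1$ and $\nabla U_2$ have no
continuous periods, so $\Lambda$ projects to lattices in $S$ and
$S^\perp$. The increment of $U_1$ is a homomorphism $\Lambda\to\C$ that
vanishes on the subgroup $\Lambda\cap S+\Lambda\cap S^\perp$ of finite
index. Thus $U_1\in\F$, and $\frac12(p_1,p_1)+U_1$ is an additional
integral.

\begin{definition}
Let an irreducible Weyl group $W$ act orthogonally on $\V$ by its
reflection representation and preserve a lattice
$\Lambda'\supset\Lambda$. A \emph{mirror} is the fixed hyperplane of a
reflection in $W\ltimes\Lambda'$. For a mirror $M=\{(\alpha,x)=a\}$,
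$(\alpha,\alpha)=1$, set $\wp_M(x)=\wp((\alpha,x)-a)$, where $\wp$ has
the period lattice $(\alpha,\Lambda')$. An \emph{elliptic
Calogero-Moser potential} is a function
\begin{equation}\label{CM}
U(x)=c_0+\sum_{M \bmod \Lambda'}c_M\,\wp_M(x-x_0),
\end{equation}
where $M\mapsto c_M$ is invariant under $W\ltimes\Lambda'$.
\end{definition}
For every potential \eqref{CM} the Hamiltonian belongs to a family of
$n$ commuting polynomials in $\F[p]$ whose symbols are the basic
invariants of $W$. This is the real case of the main theorem of
\cite{EFMV}. We use it only for the ``if'' part of Theorem~\ref{main}.

\begin{lemma}\label{tangent}
Let $h$ be an Abelian function. If its polar divisor is everywhere
tangent to a vector $\xi$, then $\partial_\xi h=0$. In particular,
$\partial_\xi^lh=0$ with $l\geqslant1$ implies $\partial_\xi h=0$.
\end{lemma}
\begin{proof}
The divisor is invariant under the Abelian subvariety generated by
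$\C\xi$. On a general coset of this subvariety $h$ is holomorphic and
hence constant. If a polar component is not tangent to $\xi$, then each
differentiation raises the order of the pole along it.
\end{proof}

\subsection{Polynomial integrals}
We use two standard facts about the free motion. For a very general $p$
the line $\C p$ is Zariski dense in $\A$. A local analytic solution of
$(p,\partial_x)Q=0$ that is polynomial in $p$ is polynomial in $x$.

\begin{lemma}\label{poly}
If $H$ has an additional integral, then it has an integral
\begin{equation}\label{F}
F=f(p)+F_1(x,p)+F_2(x,p)+\dots\in\F[p],
\end{equation}
where $F_j$ is a form of degree $m-2j$ in $p$, and $f$ is a form of
degree $m$ with constant coefficients that does not belong to
$\C[(p,p)]$.
\end{lemma}
\begin{proof}
Let $P/Q$ be an additional integral, with $P$ and $Q$ coprime in
$\F[p]$. Then $XP=\varkappa P$ with $\deg_p\varkappa\leqslant1$. So the
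zero set of every irreducible factor of the top degree part of $P$ is
invariant under the free motion. By density it is the product of $\A$
and a hypersurface. After division by an element of $\F$, the top
degree part of $P$ therefore has constant coefficients, and then
$\varkappa\in\F$.

The substitution $p\mapsto-p$ changes the sign of $X$, so
$P(x,p)P(x,-p)$ is an integral. If it lies in $\C[H]$, then so does
$P$, because the polynomials $H-c$ are irreducible in $\F[p]$. The same
applies to $Q$. An integral that lies in $\F$ is constant, so the
normalized $P$ and $Q$ cannot both lie in $\C[H]$.

Thus there is a polynomial integral outside $\C[H]$. Its even and odd
parts in $p$ are integrals, so we may take one of pure parity and least
degree. By density its top degree part $f$ has constant coefficients.
If $f\in\C[(p,p)]$, we could lower the degree by subtracting a multiple
of a power of $H$.
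\end{proof}

We call $f$ the \emph{symbol} of $F$. The equation $XF=0$ begins with
\begin{gather}
(p,\partial_x)F_1=(\nabla U,\partial_p)f,\label{eq1}\\
(p,\partial_x)F_2=(\nabla U,\partial_p)F_1.\label{eq2}
\end{gather}
Until Theorem~\ref{main} we assume that $U$ is non-isotropic and
irreducible, and we fix an integral \eqref{F}.

\subsection{Integrals near a pole}
For $c\neq0$ and an integer $k\geqslant1$ consider the energy and the
time derivative
\[
E=\tfrac12p_s^2+cs^{-k},\qquad
\delta=p_s\partial_s+kc\,s^{-k-1}\partial_{p_s}
\]
on the ring $\C[s^{\pm1},p_s]$.

\begin{lemma}\label{delta}
The kernel of $\delta$ is $\C[E]$. Suppose that $\gamma(E)s^j$ lies in
the image of $\delta$, where $\gamma\ne0$ and $j\geqslant0$. If $j=0$,
then $k=2$. If $k=2$, then $j$ is even.
\end{lemma}
\begin{proof}
The elements $s^i$ and $p_ss^i$, $i\in\mathbb Z$, form a basis over
$\C[E]$, and
\[
\delta s^i=ip_ss^{i-1},\qquad
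\delta(p_ss^i)=2iEs^{i-1}+c(k-2i)s^{i-k-1}.
\]
Let $b\neq0$ be a Laurent polynomial in $s$ over $\C[E]$. If
$\delta(p_sb)=0$, then the highest exponent of $b$ is $0$ and the
lowest is $k/2$, which is absurd. This gives the kernel.

If $\delta(p_sb)=\gamma s^j$, we may keep in $b$ only the exponents
congruent to $j+1$ modulo $k$. The highest of them must be $j+1$, and
the lowest must be $k/2$. So $k$ is even, $k/2\leqslant j+1$, and
$k/2\equiv j+1\pmod k$.
\end{proof}

\begin{lemma}\label{zoom}
Let $\Sigma$ be a component of $D$ or an affine subspace of codimension
two. Suppose that at a general point $x_0\in\Sigma$
\[
U(x_0+\varepsilon\xi)=\varepsilon^{-k}\big(U^0(\xi)+O(\varepsilon)\big),
\qquad k\geqslant1.
\]
Then $\frac12(p,p)+U^0(\xi)$ has an integral $f+F_1^0+F_2^0+\dots$,
where $F_j^0$ has degree $m-2j$ in $p$. The coefficients of $F_j^0$ are
homogeneous rational functions of degree $-kj$ of the class of $\xi$
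modulo the tangent space of $\Sigma$.
\end{lemma}
\begin{proof}
Substitute $x=x_0+\varepsilon\xi$ and replace $p$ by
$\varepsilon^{-k/2}p$. This multiplies the Poisson bracket by a
constant. Let $\varepsilon^{-e}F^0$ be the leading term of $F$. Then
$F^0$ commutes with $\frac12(p,p)+U^0$. As $x_0$ is general, $F^0$
depends only on the class of $\xi$. Its part of degree $d$ in $p$ is
homogeneous of degree $kd/2-e$ in $\xi$.

The presence of $f$ gives $e\geqslant km/2$. The top degree part of
$F^0$ is an integral of the free motion, hence a polynomial in $\xi$.
So its degree $d\leqslant m$ satisfies $kd/2\geqslant e$. It follows
that $d=m$ and $e=km/2$.
\end{proof}

\begin{cor}\label{refl}
The symbol $f$ is invariant under the reflection $r_\nu$ in every
$\nu\in\N$.
\end{cor}
\begin{proof}
By continuity it is enough to take a unit normal $\nu$ at a general
point of a component of $D$. Then $U^0=cs^{-k}$ with $s=(\nu,\xi)$. The
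integral of Lemma~\ref{zoom} is annihilated by $\delta$. Hence it is a
polynomial in $E$ and the momenta orthogonal to $\nu$.
\end{proof}

\section{The structure of the polar divisor}
\subsection{The symmetry group of the symbol}
Let $G\subset O(\V)$ be the stabilizer of $f$, let $\g$ be its Lie
algebra, and let $W\subset G$ be the group generated by the reflections
$r_\nu$, $\nu\in\N$. We write $\nu\wedge\xi$ for the operator
$v\mapsto(\xi,v)\nu-(\nu,v)\xi$.

By Lemma~\ref{tangent} and irreducibility, $\N$ spans $\V$. If a
subspace $S$ is $W$-invariant, then every $\nu\in\N$ lies in $S$ or in
$S^\perp$, and therefore $\V=S\oplus S^\perp$.

The next lemma is a variant of Deligne's argument on groups generated
by reflections \cite[4.4]{De}.

\begin{lemma}\label{group}
For $\nu\in\N$ the subspace $B_\nu=\C\nu+\g\nu$ is nondegenerate and
$\g$-invariant, and $O(B_\nu)\subset G$. If $\g\nu\ne0$, then $B_\nu$
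is $W$-invariant.
\end{lemma}
\begin{proof}
The fixed space of the unipotent radical of $G$ is $W$-invariant. Its
orthogonal complement therefore contains no fixed vector, and so is
zero. Thus $G$ is reductive, and the trace form is nondegenerate on
$\g$.

Conjugation by $r_\nu$ splits $\g$ into the eigenspaces $\g_+$ and
$\g_-$, which are orthogonal for the trace form. Here $\g_+\nu=0$ and
$\g_-=\nu\wedge\g\nu$, with $\g\nu\subset\nu^\perp$. The trace form on
$\g_-$ is proportional to the form $(\,,)$ on $\g\nu$, so $B_\nu$ is
nondegenerate. The relation $[Y,\nu\wedge\xi]=\nu\wedge Y\xi$ for
$Y\in\g_+$ shows that $B_\nu$ is $\g$-invariant. The space $\g_-$
generates $\mathfrak{so}(B_\nu)$, and $r_\nu\in G$, whence
$O(B_\nu)\subset G$.

Let $\g\nu\neq0$, and let $\mu\in\N$ not be orthogonal to $B_\nu$. There
is $Y\in\mathfrak{so}(B_\nu)$ with $Y\mu\ne0$. Then $Y\mu\in B_\nu$ and
$\mu\wedge Y\mu\in\g$. Applying this operator to a vector $v\in B_\nu$
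with $(Y\mu,v)\ne0$, we find that $\mu\in B_\nu$. So $r_\mu$ preserves
$B_\nu$ for every $\mu\in\N$.
\end{proof}

To each component $D_1$ of $D$ we attach a subspace $B=B_\nu$ that
contains all its normals. If $\g\nu\neq0$ for one of its normals
$\nu\in\N$, we take this $\nu$. The non-isotropic normals of $D_1$ form
a connected subset of $B_\nu\cup B_\nu^\perp$, so they lie in $B_\nu$.
Otherwise the normal direction of $D_1$ is constant, because a curve of
normals $\nu(t)$ gives $\nu\wedge\dot\nu\in\g$. In this case $B=\C\nu$.
In both cases $D_1$ is invariant under the translations by $B^\perp$.

\subsection{Decomposition into plane waves}
\begin{lemma}\label{nopole}
For $\xi\in B^\perp$ the function $\partial_\xi U$ has no pole along
$D_1$.
\end{lemma}
\begin{proof}
Write $p=p_B+p'$ with $p'\in B^\perp$. As $O(B)\subset G$, we have
$\nabla f=\varphi(p)\,p+w(p)$, where $\varphi$ is a polynomial and
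$w(p)\in B^\perp$. For a general $y\in D_1$ and for $p$ transversal to
$D_1$ at $y$ set
\[
\Phi(y,p)=\Res_{t=0}U(y+tp)\,\mathrm dt.
\]
A derivative in $t$ has no residue, so \eqref{eq1} gives
$\partial_{w(p)}\Phi=0$, where the derivative is taken in $y$.

Let $\A_1$ be the identity component of the stabilizer of $D_1$ in
$\A$. Its tangent space contains $B^\perp$. Restrict $\Phi$ to a
general coset of $\A_1$ in $D_1$. The restriction is a combination of
finitely many fixed Abelian functions, with coefficients rational in
$p$.

Suppose that it is not invariant under $B^\perp$. By
Lemma~\ref{tangent}, some divisor of the coset is not tangent to
$B^\perp$ and is a pole of $\Phi$ for general $p$. This divisor is
tangent to $w(p)$. Its conormal at a general point thus gives a nonzero
$\eta\in B^\perp$ with $(\eta,w(p))=0$ for all $p$. For $B=B_\nu$ we
obtain
\[
(\nu,p)(\eta,\nabla f)-(\eta,p)(\nu,\nabla f)=(\nu,p)(\eta,w(p))=0.
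\]
So $\nu\wedge\eta\in\g$ and $\eta\in\g\nu\subset B$, a contradiction.
Hence $\Res_{t=0}(\partial_\xi U)(y+tp)\,\mathrm dt=0$ for all
$\xi\in B^\perp$.

Take local coordinates on $\A/\A_1$, one of which is an equation $s$ of
$D_1$, and complete them by linear coordinates along $\A_1$. Expand
$U=\sum c_ls^{-l}$. The coefficients $c_l$ are Abelian functions along
the cosets of $\A_1$. Suppose that $\partial_\xi U$ has a pole of order
$l\geqslant1$, so that $\partial_\xi c_l\neq0$. Replace $p$ by
$p+\tau\xi$ in the vanishing residue. It becomes a polynomial in
$\tau$, and the coefficient of $\tau^{l-1}$ is a nonzero multiple of
$\partial_\xi^lc_l$. By Lemma~\ref{tangent}, $\partial_\xi c_l=0$, a
contradiction.
\end{proof}

\begin{theorem}\label{waves}
The group $G$ is finite, and $W$ is an irreducible real reflection
group. The poles of $U$ lie on hyperplanes, and
\begin{equation}\label{sum}
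U(x)=\sum_\alpha v_\alpha\big((\alpha,x)\big),
\end{equation}
where $\alpha$ runs over the finitely many normal directions and the
$v_\alpha$ are meromorphic functions on $\C$.
\end{theorem}
\begin{proof}
Let $S$ be a subspace invariant under $W$ and $\g$. Every $B_\nu$ lies
in $S$ or in $S^\perp$. By Lemma~\ref{nopole}, for $\xi\in S$ and
$\xi'\in S^\perp$ the function $\partial_\xi\partial_{\xi'}U$ has no
poles. It is constant, hence zero by Lemma~\ref{tangent}. As $U$ is
irreducible, $S=0$ or $S=\V$.

If $\g\ne0$, then $\g\nu\neq0$ for some $\nu\in\N$, and $S=B_\nu$ gives
$G=O(\V)$. This contradicts $f\notin\C[(p,p)]$. So $\g=0$, the group
$G$ is finite, and $W$ is irreducible. A finite irreducible subgroup of
$O(\V)$ preserves a real form of $\V$ on which $(\,,)$ is positive
definite.

All the subspaces $B$ are now lines. By Lemma~\ref{nopole}, the
principal part of $U$ along a polar hyperplane $(\alpha,x)=a$ is a
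polynomial in $((\alpha,x)-a)^{-1}$ with constant coefficients. The
group $(\alpha,\Lambda)$ preserves the discrete set of these values
$a$, so it is a lattice. Take for $v_\alpha$ a combination of shifts of
the Weierstrass function $\zeta$ and its derivatives with the given
principal parts. Then $U-\sum v_\alpha$ is entire and has a periodic
gradient. So it is affine, and can be distributed among the $v_\alpha$.
\end{proof}

\section{Homogeneous potentials in the plane}
Let $\Sigma$ be the intersection of two non-parallel polar hyperplanes,
and let $\Pi$ be the plane orthogonal to it. The polar hyperplanes that
contain $\Sigma$ cut real lines in $\Pi$, which we call \emph{the lines
at $\Sigma$}. The \emph{order} of a line is the order of the pole of
$U$ along it. Choose one line and real orthonormal coordinates $(s,y)$
centered at $\Sigma$ in which it is $s=0$. The other lines are
$y+\kappa_\beta s=0$ with distinct real $\kappa_\beta$, and
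$\kappa_\beta=0$ corresponds to the perpendicular.

In this section the line $s=0$ has the greatest order $k$ among the
lines at $\Sigma$. By \eqref{sum},
\begin{equation}\label{U0}
U^0=cs^{-k}+\sum_\beta b_\beta(y+\kappa_\beta s)^{-k}
=cs^{-k}+\sum_{j\geqslant0}a_js^jy^{-k-j},
\end{equation}
where $\beta$ runs over the other lines of order $k$.

Expand the integral of Lemma~\ref{zoom} in powers of the momenta
orthogonal to $\Pi$. Each coefficient is an integral of
$H^0=\frac12(p_s^2+p_y^2)+U^0$. As $\g=0$, the symbol of one of them is
not invariant under rotations. Squaring it if its degree is odd, we
obtain an integral $F^0$ of $H^0$ with the following properties.
\begin{itemize}
\item It is an even polynomial in $p$, of degree $d$.
\item Its symbol is constant and is not a polynomial in $p_s^2+p_y^2$.
\item It is homogeneous of degree $kd$ for $\deg s=\deg y=-2$,
$\deg p_s=\deg p_y=k$.
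\end{itemize}
We expand its coefficients in Laurent series in $s/y$, and denote by
$X^0$ the vector field of $H^0$.

\begin{lemma}\label{k3}
If $k\geqslant3$, then $U^0$ contains no line with $\kappa_\beta\neq0$.
\end{lemma}
\begin{proof}
Otherwise $a_j\neq0$ for some $j\geqslant1$. Take the least such $j$.
Introduce a second grading by
\[
\wt s=2,\quad\wt y=0,\quad\wt p_s=-k,\quad\wt p_y=-k-2.
\]
The \emph{lowest part} of a series is its component of least weight. In
the series below it is a finite sum of monomials. The lowest part of
$X^0$ is $Y=\delta+p_y\partial_y$, and that of $E^a(H^0)^{d/2-a}$ is a
multiple of $E^ap_y^{d-2a}$.

By successive subtraction of such products we write
$F^0=\psi(E,H^0)+R$, where $\psi$ is a form of degree $d/2$, and either
$R=0$ or the lowest part $R_0$ of $R$ is not a multiple of any
$E^ap_y^{d-2a}$.

We claim that $R\neq0$ implies $YR_0\neq0$. Suppose that $YR_0=0$. The
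derivative $p_y\partial_y$ raises the order of a pole at $y=0$, so
$R_0$ is a polynomial in $y$. Let $\chi y^e$ be its leading term. Then
$\delta\chi=0$, and $\chi\in\C[E,p_y]$ by Lemma~\ref{delta}. By
homogeneity $\chi$ has degree $d+2e/k$ in $p$, so $e=0$. The two
gradings now make $R_0$ a multiple of some $E^ap_y^{d-2a}$, contrary to
the construction.

We have $X^0R=-\psi_E\,X^0E$, and the lowest part of $X^0E$ is
$-a_jy^{-r}\delta s^j$ with $r=k+j$. If $\psi_E=0$, then $R=0$ by the
claim, and $F^0$ is a polynomial in $H^0$, which is false. So
$\psi_E\ne0$ and $R\neq0$. Comparing the lowest parts, we obtain
\[
YR_0=\gamma\,y^{-r}\delta s^j,
\]
where $\gamma$ is a nonzero monomial in $E$ and $p_y$.

Write $R_0=\sum\chi_iy^{-i}$. The coefficient of $y^{-i}$ in $YR_0$ is
$\delta\chi_i-(i-1)p_y\chi_{i-1}$. Apply to it the operator
$\delta^{i-1}/((i-1)!\,p_y^{i-1})$ and sum over $i\geqslant1$. The sum
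telescopes to zero, and therefore $\delta^rs^j=0$. As $\delta s^j\ne0$,
some $\delta^ls^j$ with $l\geqslant1$ is a nonzero element of $\C[E]$.
By Lemma~\ref{delta}, $k=2$.
\end{proof}

\begin{lemma}\label{k2}
If $k=2$, then $U^0$ is even in $s$.
\end{lemma}
\begin{proof}
Write $F^0=\sum_iy^{-i}\Phi_i$, where $\Phi_i\in\C[s^{\pm1},p_s,p_y]$.
The equation $X^0F^0=0$ reads
\begin{equation}\label{rec}
\delta\Phi_i=(i-1)p_y\Phi_{i-1}+\sum_{j\geqslant0}a_j
\big(js^{j-1}\partial_{p_s}\Phi_{i-j-2}
-(j+2)s^j\partial_{p_y}\Phi_{i-j-3}\big).
\end{equation}
If $\Phi_i\ne0$ and $\delta\Phi_i=0$, then $\Phi_i\in\C[E,p_y]$ has
degree $d-i$ in $p$. Applying this to the first nonzero term, we see
that $\Phi_i=0$ for $i<0$. Further, $\Phi_0=\varphi(E,p_y)$, where
$\varphi(p_s^2/2,p_y)$ is the symbol of $F^0$. Also $\delta\Phi_1=0$,
so $\Phi_1=0$ because $F^0$ is even in $p$.

Suppose that $a_j\neq0$ for some odd $j$, and take the least such $j$.
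Denote by $\Phi_i^-$ the odd part of $\Phi_i$ with respect to
$(s,p_s)\mapsto(-s,-p_s)$. This involution commutes with $\delta$, and
the kernel of $\delta$ is even. So \eqref{rec} gives by induction
$\Phi_i^-=0$ for $i<j+2$. The next two equations give
\[
\Phi^-_{j+2}=a_j\varphi_E\,s^j,\qquad
\delta\Phi^-_{j+3}=(j+2)a_j(p_y\varphi_E-\varphi_{p_y})\,s^j.
\]
As $j$ is odd, Lemma~\ref{delta} yields $p_y\varphi_E=\varphi_{p_y}$.
Then $\varphi$ is a function of $E+p_y^2/2$, and the symbol is a
polynomial in $p_s^2+p_y^2$, a contradiction.
\end{proof}

\section{The classification of integrable Abelian potentials}
\subsection{The local form of the addition law}
Since $W$ is irreducible and $n\geqslant2$, every polar hyperplane
meets another one that is not orthogonal to it. We keep the coordinates
$(s,y)$ at an intersection $\Sigma$, but now $s=0$ is any of the lines
at $\Sigma$. Let $\sum_{l=1}^kc_ls^{-l}$, $c_k\neq0$, be the principal
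part of $U$ along it.

\begin{lemma}\label{local}
Suppose that some line at $\Sigma$ has $\kappa_\beta\ne0$. Then
$c_1=0$, and so $k\geqslant2$. Let $k'$ be the greatest order of the
lines with $\kappa_\beta\neq0$, and let
$b_\beta(y+\kappa_\beta s)^{-k'}$ be the leading terms of $U$ along
those of them that have this order. Then
\begin{equation}\label{vand}
\sum_\beta b_\beta\kappa_\beta^j=0,\qquad j=1,\dots,k-1.
\end{equation}
In particular, there are at least $k$ such lines.
\end{lemma}
\begin{proof}
By Corollary~\ref{refl}, the quotients
$f_\alpha=(\alpha,\nabla f)/(\alpha,p)$ are polynomials. Equations
\eqref{eq1} and \eqref{sum} give $F_1=\sum v_\alpha f_\alpha+Q$, where
$Q$ is an integral of the free motion and hence a polynomial in $x$.

Let $\alpha$ be the unit normal of the polar hyperplane $M=\{s=0\}$.
Restrict \eqref{eq2} to a line $x+tp$ through a general point $x\in M$,
and take the residue at $t=0$. The left hand side and the term
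$v_\alpha v_\alpha'$ contribute nothing, and $Q$ contributes a
polynomial in $x$. Modulo derivatives in $t$, the two terms that
involve $\alpha$ and $\beta\neq\alpha$ add up to
\[
v_\alpha v_\beta'\Big((\beta,\partial_p)f_\alpha
-\frac{(\beta,p)}{(\alpha,p)}(\alpha,\partial_p)f_\beta\Big)
=v_\alpha v_\beta'\,\frac{(\alpha,\beta)(f_\beta-f_\alpha)}{(\alpha,p)}.
\]
To check the equality, differentiate
$(\alpha,p)f_\alpha=(\alpha,\nabla f)$ along $\beta$, and do the same
with $\alpha$ and $\beta$ interchanged.

Now let $x$ approach a general point of $\Sigma$. Only the lines at
$\Sigma$ give poles at $y=0$. Scale their normals and shift the
arguments so that $v_\beta$ is a function of $y+\kappa_\beta s$. Then
\[
(\alpha,\beta)=\kappa_\beta,\qquad
f_\beta-f_\alpha=\frac{p_sf_{p_y}-p_yf_{p_s}}{p_s(p_y+\kappa_\beta p_s)}.
\]
The numerator does not depend on $\beta$, and it is nonzero because
$\g=0$. Computing the residue and cancelling the common factor, we find
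that
\begin{equation}\label{res}
\sum_\beta\kappa_\beta\sum_{l=1}^k\frac{c_l}{(l-1)!}\,
p_s^{-l}(p_y+\kappa_\beta p_s)^{l-2}\,v_\beta^{(l)}(y)
\end{equation}
has no pole at $y=0$.

Only the term with the given $\beta$ and $l=1$ can be singular at
$p_y=-\kappa_\beta p_s$. For $\kappa_\beta\ne0$ this forces $c_1=0$.
The coefficient of $y^{-k-k'}$ in \eqref{res} is a nonzero multiple of
$\sum b_\beta\kappa_\beta(p_y+\kappa_\beta p_s)^{k-2}$, which gives
\eqref{vand}. The last assertion follows from the Vandermonde
determinant.
\end{proof}

\begin{lemma}\label{double}
Along every polar hyperplane $M=\{(\alpha,x)=a\}$, $(\alpha,\alpha)=1$,
the principal part of $U$ is $c_M((\alpha,x)-a)^{-2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{local} it is enough to show that the greatest order $k$
of a pole is $2$. Suppose that $k\geqslant3$. Take $M$ of order $k$,
and let $\Sigma$ be its intersection with a polar hyperplane that is
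neither parallel nor orthogonal to it. By Lemma~\ref{k3}, the only
other line of order $k$ at $\Sigma$ can be the perpendicular to $M$. So
$U^0=cs^{-k}+c'y^{-k}$ with $c\neq0$.

By Lemma~\ref{local} there are at least three lines at $\Sigma$ that
are neither parallel nor perpendicular to $M$. Let one of them have the
direction $(s,y)=(\cos\theta,\sin\theta)$. Its order is at least $2$,
so we may apply \eqref{vand} to it with $j=1$. This relation says that
the normal derivative of $U^0$ vanishes on the line, that is,
\[
c\tan^{k+2}\theta=c'.
\]
The equation has at most two real roots $\tan\theta$, a contradiction.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
Let $U$ be a non-isotropic Abelian function of $n\geqslant2$ variables.
The Hamiltonian $H=\frac12(p,p)+U$ has an additional integral if and
only if $U$ is reducible or is an elliptic Calogero-Moser potential.
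\end{theorem}
\begin{proof}
The ``if'' part was explained in Section~2. Let $U$ be irreducible and
have an additional integral. Denote by $r_M$ the affine reflection in a
polar hyperplane $M$.

First, $r_M$ takes every polar hyperplane $M'$ to a polar hyperplane
with the same coefficient $c_{M'}$. If $M'$ is not parallel to $M$,
this is Lemma~\ref{k2} at $\Sigma=M\cap M'$, which applies by
Lemma~\ref{double}. Let $M'$ be parallel to $M$. Choose a polar
hyperplane $L$ neither parallel nor orthogonal to $M$. Then $L'=r_LM'$
is polar and is parallel to neither $M$ nor $L$. So $r_ML$ and $r_ML'$
are non-parallel polar hyperplanes. The assertion follows from
\[
r_MM'=r_{r_ML}(r_ML').
\]

Second, $U$ is invariant under $r_M$. By Lemma~\ref{double} we may take
the functions $v_\alpha$ in \eqref{sum} to be elliptic. The reflection
takes each plane wave $v_\alpha$ to a plane wave with the same
principal parts as some $v_\beta$. The period lattices of these two
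functions preserve the same discrete set of poles, so they are
commensurable, and the functions differ by a constant. Thus
$U\circ r_M-U$ is constant. It is zero because $r_M^2=1$.

The reflections in the normals generate $W$ and are permuted by $W$
under conjugation. In a finite real reflection group such a set
contains all the reflections. Choose $n$ polar hyperplanes whose
normals are the simple roots, and move the origin to their common
point. Then $U$ is invariant under the linear action of $W$.

Let $\Lambda'$ be the group of all periods of $U$. It is a lattice,
since $U$ is irreducible, and it is preserved by $W$. The trace of an
element of $W$ on $\Lambda'$ is twice its trace on $\V$. So the
character of $\V$ is rational and $W$ is a Weyl group. Each $r_M$ is
the product of an element of $W$ and a translation that preserves $U$.
Hence $M$ is a mirror of $W\ltimes\Lambda'$. Set $c_M=0$ for the other
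mirrors. The function $M\mapsto c_M$ is invariant, and
$U-\sum c_M\wp_M$ is an entire Abelian function, that is, a constant.
\end{proof}

\subsection{Many-body problems}
Let $\mathsf J$ be an Abelian variety of dimension $g$, with a
nondegenerate symmetric form on its tangent space. Consider $N$
particles $u_i\in\mathsf J$ of positive masses $m_i$ with
\begin{equation}\label{body}
H=\sum_{i=1}^N\frac{(p_i,p_i)}{2m_i}+\sum_{i<j}v_{ij}(u_i-u_j),
\end{equation}
where all $v_{ij}$ are nonconstant Abelian functions. We study the
relative motion, for which $\sum p_i=0$ and $\A=\mathsf J^N/\mathsf J$.
The normals are the covectors $(e_i-e_j)\otimes\nu$, where $\nu$ is a
normal of $v_{ij}$. Their squares are $(m_i^{-1}+m_j^{-1})(\nu,\nu)$.

\begin{cor}\label{line}
Let $g=1$ and $N\geqslant3$. The relative motion has an additional
integral if and only if the masses are equal and
\[
v_{ij}(u)=c\,\wp(u+a_i-a_j)+c_{ij}
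\]
for a single function $\wp$ and constants $c$, $a_i$, $c_{ij}$.
\end{cor}
\begin{proof}
The normals $e_i-e_j$ are non-isotropic, span the space, and do not
split into two orthogonal sets. So the potential is irreducible and
Theorem~\ref{main} applies.

Suppose that it has the form \eqref{CM}. The reflection in $e_i-e_j$
must take $e_i-e_l$ to a multiple of $e_j-e_l$, which gives $m_i=m_j$.
So $W=S_N$. After a shift of the origin, all $v_{ij}$ equal one even
function $v$ up to constants, and $v$ has a pole at $0$. Let $a$ and
$b$ be poles of $v$. The reflection in $u_1-u_2=a$ takes $u_2-u_3=b$ to
$u_1-u_3=a+b$ and preserves the coefficient. Hence the poles form a
lattice and have equal principal parts. The converse is classical
\cite{C75,OP}.
\end{proof}

\begin{cor}\label{hyper}
Let $\mathsf J$ be the Jacobian of a curve of genus $g\geqslant2$, let
$N\geqslant2$, and let all $v_{ij}$ have poles only on the theta
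divisor. Then the relative motion has no additional integral.
\end{cor}
\begin{proof}
The theta divisor is irreducible and its Gauss map is dominant. So the
potential is non-isotropic, and its normals are dense in each subspace
$(e_i-e_j)\otimes\C^g$. These subspaces span $\V$, and two of them with
a common index are not orthogonal. Hence the potential is irreducible.
Its poles do not lie on hyperplanes.
\end{proof}

\begin{example}
Let $g=1$ and $N=3$, with equal masses and one even elliptic potential
$v$. By Corollary~\ref{line}, an additional integral of any degree
exists only when $v$ satisfies \eqref{add}, that is, only when a cubic
integral exists.
\end{example}

\begin{example}
Let $g=2$. The sigma-function satisfies the trilinear law of
\cite{BL1}
\[
\big[2D_1+D_2^3\big]\sigma(u)\sigma(v)\sigma(w)\big|_{u+v+w=0}=0,\qquad
D_j=\partial_{u_j}+\partial_{v_j}+\partial_{w_j}.
\]
Nevertheless, if the $v_{ij}$ are nonconstant functions that are
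polynomials in $\wp_{kl}$ and $\wp_{klm}$, then the relative motion in
\eqref{body} has no additional integral. This holds for every smooth
curve, every kinetic form and all positive masses.
\end{example}

\section{Hamiltonians of higher degree}
In this section no bilinear form is given, and $p\in\V^*$. For a closed
meromorphic $1$-form $\eta$ on $\A$ the shift $p\mapsto p+\eta(x)$ is
canonical. It creates poles without changing the system.

\begin{theorem}\label{higher}
Let $H_1,\dots,H_n\in\F[p]$ be Poisson commuting polynomials of degrees
$m_i\geqslant1$. Suppose that their top degree parts $f_i$ have constant
coefficients and no common zero other than $p=0$. Then there is a
closed meromorphic $1$-form $\eta$ on $\A$ such that the polynomials
$H_i(x,p+\eta(x))$ have poles only along translates of Abelian
subvarieties of codimension one. If $\A$ has no such subvariety, these
polynomials have constant coefficients.
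\end{theorem}
\begin{proof}
The map $f=(f_1,\dots,f_n)$ is finite of degree $d=m_1\cdots m_n$, and
$\C[p]$ is free over $\C[f]$. A homogeneous basis is also a basis of
$\F[p]$ over $\F[H_1,\dots,H_n]$. The diagonal entries of
multiplication by a coordinate of $p$ have degree at most one in $p$,
and their parts of degree one are determined by $f$. Hence the sum of
the $d$ solutions of $H_i(x,p)=h_i$, counted with multiplicity, has the
form $d\,\eta(x)+L(h)$. Here $\eta$ is a meromorphic $1$-form and $L$
is a constant linear map.

For general $h$ every local solution $p(x)$ is a closed form, because
the $H_i$ commute. So $\eta$ is closed. After the shift by $\eta$ we
may assume that the sum of the solutions of $H_1=\dots=H_n=0$ is zero.

Let $D_1$ be a polar component of the shifted polynomials, and let
$\nu$ be its conormal at a general point $x_0$. Let $\rho>0$ be the
least number such that all coefficients of the terms of degree $m_i-j$
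in $H_i$ have poles of order at most $\rho j$ along $D_1$. The limits
\[
H_i^0=\lim_{\varepsilon\to0}\varepsilon^{\rho m_i}
H_i(x_0+\varepsilon\xi,\varepsilon^{-\rho}p)
\]
are polynomials in $p$ and $z=1/\nu(\xi)$. They equal $f_i$ at $z=0$,
and not all of them are independent of $z$. They commute, and by
continuity the sum of their common zeros is zero.

Fix a general $p_0$ and consider the map
$(\tau,z)\mapsto H^0(p_0+\tau\nu,z)\in\C^n$. Commutativity says that it
has rank one. So its image lies on the curve parametrized by
$\tau\mapsto f(p_0+\tau\nu)$.

Suppose that this parametrization is birational. Then
\[
H^0(p_0+\tau\nu,z)=f\big(p_0+\theta(\tau,z)\nu\big)
\]
with a rational function $\theta$. Choose $i$ with $f_i(\nu)\neq0$. The
$i$-th equation shows that $\theta$ is integral over $\C[\tau,z]$, so
it is a polynomial. It also shows that $\theta$ has degree one in
$\tau$, with a root of unity as the leading coefficient. As
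$\theta(\tau,0)=\tau$, we have $\theta=\tau+a(z)$. Comparing the
coefficients of $\tau^{m_i-1}$, we see that $a$ does not depend on
$p_0$. Thus $H^0(p,z)=f(p+a(z)\nu)$. The sum of the common zeros is
$-d\,a(z)\nu$, so $a=0$. Then $H^0$ is independent of $z$, a
contradiction.

Therefore, for a general $p$ the fiber of $f$ through $p$ contains
another point of the line $p+\C\nu$. A fiber has at most $d$ points, so
at most $d-1$ directions $\nu$ have this property. The conormal
direction of $D_1$ is thus constant, and $D_1$ is a translate of an
Abelian subvariety.
\end{proof}

In particular, on $\mathsf J^N$, where $\mathsf J$ is a Jacobian of
genus $g\geqslant2$, every system of this type with poles only on the
divisors $u_i-u_j\in\Theta$ is a shift of a system with constant
coefficients.

\begin{example}
The condition on common zeros cannot be replaced by algebraic
independence. For an Abelian function $h(x_1,x_2)$ of genus $2$ the
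polynomials
\[
p_3p_1+\partial_1h,\qquad p_3p_2+\partial_2h,\qquad p_3
\]
commute, and no shift removes their poles.
\end{example}

Our results concern classical systems. The quantum problem has more
solutions, for instance the deformed systems of \cite{CFV}, and we make
no claim about it. We also do not know whether isotropic poles can be
allowed in Theorem~\ref{main}.

For Hamiltonians of higher degree we propose the following hypothesis.
Let the $f_i$ in Theorem~\ref{higher} be the basic invariants of an
irreducible complex reflection group of rank at least two. Suppose that
the reflections in the polar conormals of the shifted system generate
this group. We conjecture that, up to constant translations of $x$ and
$p$, the $H_i$ then generate the algebra of one of the crystallographic
Calogero-Moser systems of \cite{EFMV}.

\end{document}
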